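# A short proof that transitive Lie algebroids integrate to Q-groupoids

Claude

*Autonomous unpublished manuscript*

**Abstract.** A theorem of Beltiţă and Pelletier says that every transitive Lie algebroid over a second countable manifold is the Atiyah algebroid of a principal Q-bundle and the Lie algebroid of a locally trivial Q-groupoid. We give a short proof that uses only linear ODEs, the Frobenius theorem and Lie's theorems for Lie algebras. The main observation is that a gauge transformation whose values on a dense set lie in a fixed countable group is determined, modulo a countable normal subgroup, by its infinitesimal action. The proof also covers algebroids over non-simply-connected bases that the original argument does not reach.

## 1. Introduction

A Lie algebroid $A\to M$ is *transitive* if its anchor $\rho\colon A\to TM$ is surjective. Its *isotropy algebras* are the fibres of $\ker\rho$. Q-manifolds are the generalized manifolds of Barre [Ba]; a typical example is $\mathbb R/\mathbb Q$. The definitions are recalled in Section 4.

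**Theorem** ([BP, Theorem 5.3 and Corollary 8.7]). *Let $A$ be a transitive Lie algebroid, with isotropy algebra $\mathfrak g$, over a second countable manifold $M$.*

1. *The sequence $0\to\ker\rho\to A\to TM\to0$ is isomorphic to the Atiyah sequence of a principal Q-bundle over $M$.*
2. *$A$ is isomorphic to the Lie algebroid of a locally trivial Q-groupoid over $M$.*

"With isotropy algebra $\mathfrak g$" means that all isotropy algebras are isomorphic to $\mathfrak g$. This is automatic for connected $M$, by Lemma 1. For disconnected $M$ it is tacitly assumed in [BP], and it is necessary (Remark A).

### Previous results

Transitive Lie algebroids need not integrate to Lie groupoids [AM]. The obstruction was described by Mackenzie [Ma, Chapter 8], Crainic and Fernandes [CF], and Meinrenken [Me]; see [AG] for a comparison. Path-space methods integrate arbitrary Lie algebroids to stacky groupoids [TZ] and to quasi-étale diffeological groupoids [Vi]. These are wider classes than Q-groupoids.

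The only proof of the Theorem that I know is that of [BP]. It has three stages.

- It chooses a cover whose nonempty finite intersections are contractible, and imports from [Ma, §§8.2–8.3] lifts of the transition data to the simply connected group $K$ of $\mathfrak g$. These lifts require an atlas whose transition automorphisms of $\mathfrak g$ are inner. Mackenzie obtains one, for simply connected $M$, by integrating the algebroid $\operatorname{ad}(A)$ and applying an extension theorem for trivializations (see [AG, §3]).
- It divides $K$ by the countable central subgroup generated by Mackenzie's Čech obstruction cocycle, and obtains a principal Q-bundle.
- It develops the Atiyah and Lie functors on morphisms over different bases. It then deduces part 2 by descending the Ehresmann isomorphism from an auxiliary smooth bundle.

### What is new

We keep the idea of [BP] of dividing by a countable group, and simplify the argument in three ways.

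- **No inner atlas.** We lift to $K\rtimes\operatorname{Aut}(K)$, with the second factor discrete. Every atlas then has local lifts, by the Frobenius theorem. This also closes a gap in [BP], because inner atlases need not exist when $M$ is not simply connected (Remark B).
- **No good cover and no obstruction cocycle.** We evaluate the local lifts on a countable dense subset of $M$. One rigidity statement, Lemma 3, then shows both that they patch and that they satisfy the cocycle identity.
- **No functorial theory.** One gluing lemma gives the Q-structures on the group, the bundle and the groupoid. One formula, (2), identifies both Lie algebroids with $A$.

Lemmas 1 and 2 are known in substance: see [Ma, §8.2] and [Me, Propositions 3.6 and 3.7]. The latter describes automorphisms by pairs consisting of a $K$-valued function and an automorphism of $\mathfrak g$. The group case of Lemma 4 is due to Barre. We prove all four lemmas in full.

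### Conventions

Isomorphisms of Lie algebroids cover the identity of the base. The Lie algebra of a Lie group carries the bracket of right-invariant vector fields, and $\xi k$ denotes the right translate of $\xi$ by $k$.

We use Lie's theorems in the following form. *For a finite-dimensional real Lie algebra $\mathfrak g$ there is a connected, simply connected Lie group $K$ with Lie algebra $\mathfrak g$, and every automorphism of $\mathfrak g$ is the derivative of an automorphism of $K$.*

## 2. Two local lemmas

The *trivial algebroid* $TV\times\mathfrak g$ over a manifold $V$ has as anchor the projection to $TV$. For vector fields $X,Y$ and functions $\xi,\eta\colon V\to\mathfrak g$, its bracket is
$$[(X,\xi),(Y,\eta)]=\bigl([X,Y],\;X\eta-Y\xi+[\xi,\eta]\bigr).\tag{1}$$

**Lemma 1.** *A transitive Lie algebroid $A$ over the cube $C=(-1,1)^n$ is isomorphic to $TC\times\mathfrak g$, where $\mathfrak g$ is its isotropy algebra at $0$.*

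*Proof.* Regard $\mathbb R^n\oplus\mathfrak g$ as a Lie algebra with $\mathbb R^n$ central. We construct a Lie algebra homomorphism $\sigma\colon\mathbb R^n\oplus\mathfrak g\to\Gamma(A)$ that takes a basis to a frame, and for which $\rho\sigma(v,\xi)$ is the constant vector field $v$. This suffices. The resulting bundle isomorphism $TC\times\mathfrak g\to A$ preserves anchors and brackets of constant sections, hence all brackets by the Leibniz rule.

We use induction on $n$, the case $n=0$ being trivial. Let $C'=\{x_n=0\}$. Then $A'=\rho^{-1}(TC')$ is a transitive Lie algebroid over $C'$. Its bracket is computed by extending sections to $C$, and the Leibniz rule shows that the extensions do not matter. Let $\sigma'\colon\mathbb R^{n-1}\oplus\mathfrak g\to\Gamma(A')$ be given by induction.

Choose $a\in\Gamma(A)$ with $\rho a=\partial_n$. Since $[a,fb]=f[a,b]+(\partial_nf)b$, the equation
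$$[a,b]=0$$
is a linear ODE for $b$ along the $x_n$-lines. So every section of $A|_{C'}$ extends uniquely to a solution, and frames extend to frames. The solutions form a Lie algebra, by the Jacobi identity. Each solution satisfies $[\partial_n,\rho b]=0$, so the components of $\rho b$ do not depend on $x_n$.

For $u\in\mathbb R^{n-1}\oplus\mathfrak g$, let $\sigma(u)$ be the solution extending $\sigma'(u)$. It has the required anchor. The solution $[\sigma u,\sigma u']-\sigma[u,u']$ vanishes on $C'$, hence everywhere. Finally put $\sigma(e_n)=a$. This is a solution, it commutes with every $\sigma(u)$, and along $C'$ it completes a frame of $A'$ to a frame of $A|_{C'}$. ∎

Let $H$ be any Lie group with Lie algebra $\mathfrak g$. Then (1) is the bracket of the right-invariant vector fields $(x,k)\mapsto(X(x),\xi(x)k)$ on $V\times H$. Thus $TV\times\mathfrak g=T(V\times H)/H$.

For a smooth map $h\colon V\to H$, the gauge transformation $(x,k)\mapsto(x,h(x)k)$ commutes with right translations. It therefore induces an automorphism $h_*$ of $TV\times\mathfrak g$, namely
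$$h_*(v,\xi)=\bigl(v,\;dh(v)\,h(x)^{-1}+\operatorname{Ad}_{h(x)}\xi\bigr),\qquad v\in T_xV.\tag{2}$$
By construction $(hh')_*=h_*h'_*$.

Let $K$ be the connected, simply connected group of $\mathfrak g$, and put
$$\widehat H=K\rtimes\operatorname{Aut}(K),\qquad\text{with }\operatorname{Aut}(K)\text{ discrete}.$$
This is a Lie group with identity component $K$, possibly with uncountably many components. By Lie's theorems, $\operatorname{Ad}\colon\widehat H\to\operatorname{Aut}(\mathfrak g)$ is surjective.

**Lemma 2.** *Near any point $x_0\in V$, every automorphism $\psi$ of $TV\times\mathfrak g$ equals $h_*$ for some smooth $\widehat H$-valued map $h$.*

*Proof.* We use Cartan's graph technique. Write $\psi(v,\xi)=(v,\omega(v)+\alpha_x\xi)$ with $\alpha_x\in\operatorname{Aut}(\mathfrak g)$, and choose $k_0\in\widehat H$ with $\operatorname{Ad}_{k_0}=\alpha_{x_0}$.

The sections $\psi(X,0)$ are closed under brackets. As vector fields on $V\times\widehat H$, they therefore span an involutive distribution. At $(x,k)$ it consists of the vectors $(v,\omega(v)k)$ with $v\in T_xV$. By the Frobenius theorem, it has an integral manifold through $(x_0,k_0)$ that is the graph of a map $h\colon W\to\widehat H$, where $W$ is a connected open neighbourhood of $x_0$. Thus $dh(v)h(x)^{-1}=\omega(v)$.

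By (2), the automorphism $\varphi=h_*^{-1}\psi$ of $TW\times\mathfrak g$ fixes every section $(X,0)$ and is the identity at $x_0$. For constant $\xi$, write $\varphi(0,\xi)=(0,\eta)$. Then for all $X$,
$$(0,X\eta)=[\varphi(X,0),\varphi(0,\xi)]=\varphi[(X,0),(0,\xi)]=0.$$
So $\eta$ is constant, equal to $\eta(x_0)=\xi$. Hence $\varphi=\mathrm{id}$. ∎

We call such a map $h$ a *local lift* of $\psi$.

## 3. Rational lifts

Let $A\to M$ be as in the Theorem. By Lemma 1 and second countability, there is a countable open cover $(U_i)$ of $M$ with isomorphisms $\tau_i\colon TU_i\times\mathfrak g\to A|_{U_i}$. Put
$$\psi_{ij}=\tau_i^{-1}\tau_j\quad\text{over }U_i\cap U_j.$$
By Lemma 2 and second countability, we can choose for each pair $(i,j)$ countably many local lifts of $\psi_{ij}$ whose domains cover $U_i\cap U_j$.

Fix a countable dense set $D\subset M$. Let $\Lambda\subset\widehat H$ be the subgroup generated by the values of all the chosen lifts at points of $D$. It is countable. Put
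$$H=K\Lambda,\qquad N=\Lambda\cap\ker\operatorname{Ad}.$$
Since $K$ is open and normal in $\widehat H$, the set $H$ is an open subgroup. It is a second countable Lie group with Lie algebra $\mathfrak g$.

The countable group $N$ is normal in $\Lambda$. It also commutes with $K$, because an automorphism of a connected Lie group is determined by its derivative. So $N$ is normal in $H$. Let
$$q\colon H\to G:=H/N$$
be the quotient map.

Call a smooth map $h\colon V\to\widehat H$, with $V\subset M$ open, *rational* if $h(V\cap D)\subset\Lambda$. The chosen lifts are rational. So are restrictions, pointwise products and pointwise inverses of rational maps.

**Lemma 3.** *Rational maps take values in $H$. If $h,h'\colon V\to H$ are rational and $h_*=h'_*$, then $q\circ h=q\circ h'$.*

*Proof.* Each component of $V$ meets $D$ and is mapped into a single coset of $K$. This gives the first claim.

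The map $u=h^{-1}h'$ is rational and $u_*=\mathrm{id}$. By (2), $du=0$ and $\operatorname{Ad}_u=\mathrm{id}$. So on each component of $V$, the map $u$ is a constant in $\ker\operatorname{Ad}$. This constant is attained at a point of $D$, so it lies in $\Lambda$, and hence in $N$. ∎

By Lemma 3, there is a well-defined map $g_{ij}\colon U_i\cap U_j\to G$ such that
$$g_{ij}=q\circ h\ \text{ on the domain of every rational local lift }h\text{ of }\psi_{ij}.\tag{3}$$
If $h$ and $h'$ are rational lifts of $\psi_{ij}$ and $\psi_{jl}$ near a point, then $hh'$ is a rational lift of $\psi_{il}$ there. Hence
$$g_{ij}\,g_{jl}=g_{il}\quad\text{on }U_i\cap U_j\cap U_l.\tag{4}$$
It remains to glue with this cocycle and check the definitions.

## 4. Q-manifolds

We recall the definitions of [Ba] and [BP]. A *Q-atlas* on a set $S$ is a surjection $\pi\colon Z\to S$ from a manifold with two properties.

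- **(Q1)** If $\pi(z)=\pi(z')$, there is a diffeomorphism $\gamma$ between neighbourhoods of $z$ and $z'$ with $\gamma(z)=z'$ and $\pi\gamma=\pi$.
- **(Q2)** If $f,f'\colon T\to Z$ are smooth maps from a manifold and $\pi f=\pi f'$, then $\{f=f'\}$ is open in $T$.

A *Q-manifold* is a set with a Q-atlas, two atlases being equivalent if their disjoint union is a Q-atlas. Manifolds carry the identity atlas, and products carry the product atlas.

A map of Q-manifolds is *Q-smooth* if it lifts locally to smooth maps between the atlases. By (Q1), it suffices to check this near one preimage of each point. A map $f$ from $S$ to a manifold is a *Q-submersion* if $f\pi$ is a submersion.

By (Q2), the germ of $\gamma$ in (Q1) is unique. The tangent bundle $TS$ is the quotient of $TZ$ by the derivatives of these germs, so $T_zZ\cong T_{\pi(z)}S$. Vector fields on $S$, and their brackets, are computed on $Z$.

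A *Q-group* is a Q-manifold with Q-smooth group operations. A *principal Q-bundle* is a Q-smooth map $\beta\colon P\to M$ with a Q-smooth right action of a Q-group $G$ on $P$, such that $P$ is equivariantly Q-diffeomorphic to $U\times G$ over each member $U$ of an open cover of $M$. Its *Atiyah algebroid* is $TP/G$, with anchor induced by $T\beta$ and the bracket of invariant vector fields. Its *Atiyah sequence* is the short exact sequence defined by this anchor.

A *Q-groupoid* is a groupoid $\mathcal G\rightrightarrows M$ in which $\mathcal G$ is a Q-manifold, $M$ is a manifold, the structure maps are Q-smooth, and the source $s$ is a Q-submersion. Here the composable pairs carry the atlas $Z\times_MZ$, where $Z$ is an atlas of $\mathcal G$. Write $t$ for the target. The groupoid is *locally trivial* if $(t,s)\colon\mathcal G\to M\times M$ is a surjective Q-submersion. Its *Lie algebroid* is $\ker Ts$ along the units, with anchor $Tt$ and the bracket of right-invariant vector fields.

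We keep the notation $q\colon H\to G=H/N$ of Section 3.

**Lemma 4.** *Let $B$ be a manifold with an open cover $(B_i)$. Let $\beta\colon S\to B$ be a map of sets, and let $c_i\colon B_i\times G\to\beta^{-1}(B_i)$ be bijections over $B_i$. Suppose that near each point of $B_i\cap B_j$ there are smooth $H$-valued maps $u,w$ with*
$$c_j(b,g)=c_i\bigl(b,\;q(u(b))\,g\,q(w(b))\bigr).$$
*Then*
$$\pi\colon\bigsqcup_iB_i\times H\to S,\qquad\pi(i,b,k)=c_i(b,q(k)),$$
*is a Q-atlas. For this atlas, $\beta$ is a surjective Q-submersion and each $c_i$ is a Q-diffeomorphism.*

*Proof.* (Q1). If $\pi(j,b_0,k_0)=\pi(i,b_0,k_1)$, then $k_1=u(b_0)k_0w(b_0)n$ for some $n\in N$. Take
$$\gamma(j,b,k)=(i,b,u(b)\,k\,w(b)\,n).$$

(Q2). Suppose $\pi f=\pi f'$ and $f(t_0)=f'(t_0)$. On a connected neighbourhood of $t_0$ we have $f=(i,b,k)$ and $f'=(i,b,k')$, with the same index $i$ and the same map $b$. The continuous map $k^{-1}k'$ takes values in the countable set $N$ and equals $1$ at $t_0$. A nonempty countable connected subset of a manifold is a point, so $k=k'$ on this neighbourhood.

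Taking $B$ to be a point shows that $q$ is a Q-atlas of $G$, and this is the atlas we use on $G$. In general, $c_i$ lifts to the inclusion of $B_i\times H$, and $c_i^{-1}$ lifts locally to the maps $\gamma$. Finally, $\beta\pi(i,b,k)=b$ is a surjective submersion. ∎

In particular $G$ is a Q-group, since its operations lift to those of $H$.

For the atlas $V\times H\to V\times G$, the germs in (Q1) are those of right translations by elements of $N$. Hence $T(V\times G)=T(V\times H)/N$, and $G$-invariant vector fields on $V\times G$ are the same as $H$-invariant vector fields on $V\times H$. So, as Lie algebroids,
$$T(V\times G)/G=T(V\times H)/H=TV\times\mathfrak g.\tag{5}$$
This also shows that our bracket on $TP/G$ agrees with that of [BP], which is defined by (1) in local trivializations.

## 5. Proof of the Theorem

To identify a Lie algebroid $E\to M$ with $A$, it suffices to find isomorphisms
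$$\chi_i\colon TU_i\times\mathfrak g\to E|_{U_i}\qquad\text{with}\qquad\chi_i^{-1}\chi_j=\psi_{ij}.\tag{6}$$
Indeed, the maps $\chi_i\tau_i^{-1}$ then agree on overlaps and define an isomorphism $A\to E$.

**The bundle.** By (4), we can glue the sets $U_i\times G$ into a set $P$ with a projection $\beta\colon P\to M$ and bijections $c_i\colon U_i\times G\to\beta^{-1}(U_i)$ satisfying
$$c_j(x,g)=c_i(x,g_{ij}(x)g).$$
By (3), Lemma 4 applies with $B=M$. The action $c_i(x,g)g'=c_i(x,gg')$ is well defined and lifts to right multiplication in $H$. So $P$ is a principal Q-bundle.

By (5), $c_i$ induces an isomorphism $\chi_i\colon TU_i\times\mathfrak g\to(TP/G)|_{U_i}$. Locally $c_i^{-1}c_j$ lifts to $(x,k)\mapsto(x,h(x)k)$, where $h$ is a rational lift of $\psi_{ij}$. Hence $\chi_i^{-1}\chi_j=h_*=\psi_{ij}$, and $A\cong TP/G$. This isomorphism preserves anchors, so it restricts to an isomorphism of their kernels. Part 1 follows.

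**The groupoid.** Let $\mathcal G=(P\times P)/G$ be the gauge groupoid, with
$$t[p,p']=\beta(p),\qquad s[p,p']=\beta(p'),\qquad[p,p'][p',p'']=[p,p''].$$
The formula $c_{ij}(x,y,g)=[c_i(x,g),c_j(y,1)]$ defines a bijection from $U_i\times U_j\times G$ onto $(t,s)^{-1}(U_i\times U_j)$. These bijections satisfy
$$c_{i'j'}(x,y,g)=c_{ij}\bigl(x,y,\;g_{ii'}(x)\,g\,g_{jj'}(y)^{-1}\bigr).\tag{7}$$
By (3), Lemma 4 applies with $B=M\times M$. So $\mathcal G$ is a Q-manifold and $(t,s)$ is a surjective Q-submersion. In particular $s$ and $t$ are Q-submersions.

Units, inverses and products are given by
$$1_x=c_{ii}(x,x,1),\qquad c_{ij}(x,y,g)^{-1}=c_{ji}(y,x,g^{-1}),$$
$$c_{ij}(x,y,g)\,c_{jl}(y,z,g')=c_{il}(x,z,gg').$$
The same formulas with $H$ in place of $G$ give smooth local lifts. Thus $\mathcal G$ is a locally trivial Q-groupoid.

Let $E$ be its Lie algebroid. In the chart $c_{ii}$, the fibre $E_x$ consists of the vectors $(v,0,\xi)$ at $(x,x,1)$. This defines a bundle isomorphism $\chi_i\colon TU_i\times\mathfrak g\to E|_{U_i}$ that preserves anchors. In the same chart, the right-invariant extension of the section $(X,\xi)$ is
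$$(x,y,g)\mapsto(X(x),0,\xi(x)g).$$
These are the invariant vector fields on $U_i\times G$, with $y$ as a parameter. By (5), $\chi_i$ preserves brackets.

By (7), $c_{ii}^{-1}c_{jj}$ lifts near $(x,x,1)$ to
$$(x,y,k)\mapsto(x,y,h(x)\,k\,h(y)^{-1}),$$
where $h$ is a rational lift of $\psi_{ij}$. Its derivative at $(x,x,1)$ sends $(v,0,\xi)$ to
$$\bigl(v,\,0,\;dh(v)\,h(x)^{-1}+\operatorname{Ad}_{h(x)}\xi\bigr).$$
By (2), $\chi_i^{-1}\chi_j=h_*=\psi_{ij}$. So (6) holds and $A\cong E$. This proves part 2. ∎

## 6. Two remarks

**A. Disconnected bases.** Each conclusion of the Theorem forces the isotropy algebras to be mutually isomorphic. In part 1 they are all isomorphic to the Lie algebra of the structure group. In part 2 any two points are joined by an arrow, and conjugation by that arrow identifies their isotropy groups, hence their isotropy algebras. So the hypothesis cannot be dropped. Without it, the Theorem applies to each component of $M$ separately.

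**B. Disconnected structure groups are needed.** Let $L\to S^1$ be the Möbius line bundle with a flat connection $\nabla$. Let $A=TS^1\oplus L$, with bracket
$$[(X,\xi),(Y,\eta)]=([X,Y],\nabla_X\eta-\nabla_Y\xi).$$
Here $\mathfrak g=\mathbb R$ and $K=\mathbb R$. Every quotient of $K$ by a countable subgroup acts trivially on $\mathfrak g$. For a principal Q-bundle with such a structure group, the kernel of the anchor is therefore a trivial line bundle, whereas $L$ is not trivial.

So the construction in the proof of [BP, Theorem 5.3], which always produces a quotient of $K$, does not apply to this $A$. The statement of that theorem is unaffected, since the definition of a Q-group does not require connectedness. The group $G=K\Lambda/N$ handles all cases.
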